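\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convent}[thm]{Convention}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\eps}{\varepsilon}

\title[Approximating curvature by polyhedra]{Approximating curvature by polyhedra:\\ the sharp rate and the sharp thickness}
\author{Claude}
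\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Replace an $n$-dimensional Riemannian manifold by the polyhedron having the geodesic edge lengths of a triangulation of mesh $\rho$ and thickness $\theta$. We show that the $j$-th Lipschitz--Killing curvature, tested against a $C^2$ function, changes by $O(\rho^2\theta^{-2k})$, where $k=\min(n-2,2j+1)$, and that both exponents are optimal for all $n$ and $j$. Thus the Regge theorem holds as soon as $\rho=o(\theta^{\min(n-2,3)})$ and, for $n\geq3$, may fail otherwise. The estimate for the Regge action is valid in every signature, null faces being allowed.
\end{abstract}

\maketitle

The subject of this text is the theorem, going back to Regge \cite{R}, that the defect angles of a fine polyhedron approximate the scalar curvature. Cheeger, M\"uller and Schrader \cite{CMS} proved it, for all Lipschitz--Killing curvatures, with an error $O(\rho^{1/2})$ in the mesh $\rho$. Meyer and Toubiana \cite{MT} gave another proof for the scalar curvature, based on holonomy. It gives no rate, and they leave the semi-Riemannian case open. Both proofs keep the thickness of the simplices bounded from below.

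We determine the size of the error as a function of the mesh and of the thickness. The first two parts prove the upper bound, and the third builds polyhedra which attain it.

\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

\begin{convent}
$(M,g)$ is a smooth manifold of dimension $n\geq2$ with a nondegenerate metric, and $W\subset M$ is compact. In estimates, norms, balls and volumes refer to an auxiliary Riemannian metric, which is $g$ when $g$ is positive definite. We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$, where $C$ depends only on these data, and $A\asymp B$ if $A\lesssim B\lesssim A$. The small constant $c_0>0$ depends on the same data. {\em No constant depends on the thickness}, unless this is said. We take $M$ oriented; otherwise one passes to the double cover.
\end{convent}

\begin{defn}\label{approx}
Let $K$ be a finite simplicial complex, homeomorphic to an $n$-manifold with possibly empty boundary, whose vertices are placed at points of $W$. The {\em barycentric map} $T:K\to M$ sends the point with barycentric coordinates $(x_p)$ to the point $q$, close to the vertices involved, such that $\sum_p x_p\exp_q^{-1}p=0$.

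Given $0<\theta\leq1$ and $0<\rho\leq c_0\theta$, we call $K$ a {\em $(\rho,\theta)$-approximation} if

$(i)$ for each $n$-simplex and each of its vertices $p_0$, the linear simplex with vertices $\exp_{p_0}^{-1}p$ has diameter $\leq\rho$ and contains a ball of radius $r:=\theta\rho$;

$(ii)$ $T$ is an embedding.

\noindent We denote by $g_0$ the metric, constant on each simplex, for which the edge $[p,q]$ has squared length $g(\exp_p^{-1}q,\exp_p^{-1}q)$.
\end{defn}

The condition $\rho\leq c_0\theta$ is the usual one for $g_0$ to be nondegenerate: one has $g_0-T^*g=O(\rho^2/\theta^2)$. The polyhedra of \cite{MT} satisfy the definition with a fixed $\theta$. In any signature, examples with fixed $\theta$ and $\rho\to0$ are given by the vertices of the regular subdivisions of a smooth triangulation; see \cite[8.8 and 9.4]{Mu}.

\begin{defn}\label{LK}
Let $g$ be Riemannian, $1\leq j\leq n/2$ and $m:=n-2j$. The {\em Lipschitz--Killing measure} $\Lambda_j^g$ has as density the sum, over the subsets of $2j$ vectors of an orthonormal basis, of the Chern--Gauss--Bonnet integrand of the curvature tensor restricted to their span (see also \eqref{defL}).

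For simplices $\xi\subset\tau$ of $(K,g_0)$, let $\beta(\xi,\tau)$ and $\gamma(\xi,\tau)$ be the interior and exterior angles of $\tau$ at $\xi$, normalised so that a full angle is $1$ and $\beta(\xi,\xi)=\gamma(\xi,\xi)=1$. As in \cite{CMS}, set
\[
P(\xi):=\sum_{\tau\supset\xi}(-1)^{\dim\tau-\dim\xi}\gamma(\xi,\tau),\qquad
\Lambda_j^K(\varphi):=\sum_{\substack{\dim\xi=m\\ \xi\not\subset\partial K}}P(\xi)\int_\xi\varphi\circ T\ d\vol_{g_0}.
\]
For $j=1$, the density of $\Lambda_1^g$ is $\scal_g/4\pi$, and $2\pi P(\xi)$ is the {\em defect angle} $\alpha_\xi$ of the {\em bone} (that is, $(n-2)$-simplex) $\xi$.
\end{defn}

Test functions $\varphi$ are $C^2$ and supported in the interior of $T(K)$. This is no restriction if $T(K)=M$ is closed. Summing over $n$-simplices, we set
\[
\|\varphi\|_K:=\sum_\sigma\vol(T(\sigma))\,\|\varphi\|_{C^2(T(\sigma))}\ \lesssim\ \|\varphi\|_{C^2}.
\]

\begin{thm}\label{main}
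Let $g$ be Riemannian, $1\leq j\leq n/2$ and $k:=\min(n-2,\,2j+1)$. Every $(\rho,\theta)$-approximation satisfies
\[
|\Lambda_j^K(\varphi)-\Lambda_j^g(\varphi)|\ \lesssim\ \rho^2\,\theta^{-2k}\,\|\varphi\|_K .
\]
\end{thm}

\begin{thm}\label{sharp}
Let $n\geq3$ and $1\leq j\leq n/2$. There are a Riemannian metric on the $n$-torus, a smooth function $\varphi$, equal to $1$ if $2j<n$, and $c_1>0$, with the following property. Whenever $\theta\leq c_1$ and $\rho\leq c_1\theta$, some $(\rho,\theta)$-approximation of the torus satisfies
\[
|\Lambda_j^K(\varphi)-\Lambda_j^g(\varphi)|\ \geq\ c_1\,\rho^2\,\theta^{-2k}.
\]
\end{thm}

\begin{cor}[The Regge theorem]\label{regge}
Let $g$ be Riemannian.

$(i)$ If $T(K)=M$ is closed, then
\[
\Big|\sum_\xi\alpha_\xi\vol_{g_0}(\xi)-\frac12\int_M\scal_g\Big|\ \lesssim\ \rho^2\,\theta^{-2\min(n-2,\,3)}.
\]

$(ii)$ If $D$ is a smooth compact domain in the interior of $T(K)$, then
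\[
\Big|\sum_{T(\xi)\subset D}\alpha_\xi\vol_{g_0}(\xi)-\frac12\int_D\scal_g\Big|\ \leq\ C(D,\theta)\,\rho ,
\]
and the same estimate holds for every $\Lambda_j$.
\end{cor}

Statement $(ii)$ is the Regge theorem of \cite{MT}, with a rate. It replaces the $\rho^{1/2}$ of \cite{CMS} by $\rho$, which is optimal (remark \ref{easy}).

\begin{rem}
By $(i)$ and theorem \ref{sharp}, the exact condition for the Regge action to converge is $\rho=o(\theta)$ in dimension $3$, $\rho=o(\theta^2)$ in dimension $4$, and $\rho=o(\theta^3)$ in higher dimensions. So, for $n\geq4$, the action may tend to infinity while $g_0$ tends uniformly to $g$. The examples are intrinsic relatives of the Schwarz lantern.
\end{rem}

\noindent{\it Nota Bene}. The earlier rate $O(\rho^{1/2})$ is that of \cite[Theorem 5.1]{CMS}, where $O(\rho)$ is also obtained for surfaces. Fu \cite{Fu} proved convergence for polyhedra inscribed in a submanifold of Euclidean space. An expansion of the Regge action in powers of $\rho^2$ appears in the physics literature \cite{FFLR}.

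The closest recent works are those of Gawlik and Neunteufel \cite{GN} and of Gopalakrishnan, Neunteufel, Sch\"oberl and Wardetzky \cite{GNSW}. They treat quantities linear in the curvature, on shape-regular meshes. They prove optimal $H^{-2}$ rates for piecewise polynomial metrics, whose degree must be at least one when $n\geq3$. We borrow their idea of differentiating the error along the segment joining the two metrics. For $j=1$ and fixed $\theta$, their formula and the second order accuracy of barycentric coordinates \cite{DGW} (see also \cite{DVW}) should give another route to the rate $\rho^2$.

Interpolating connections over dual cells, and inserting them in the first order Lovelock action, is an idea of Gravanis and Willison \cite{GW}, who use it for continuous metrics. Related regularisations of polyhedral metrics are in \cite{Chr,GM}.

\medskip
In part \ref{P1}, section \ref{S1} attaches to each face an ellipsoid, with respect to which all errors have the same size, however thin the simplices are. Section \ref{S2} collapses a neighbourhood of each face onto that face. After this collapse the polyhedron is described by a metric and a torsion-free connection without singularities; the price is that the solder form degenerates.

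In part \ref{P2}, section \ref{S3} computes the variation of the Lipschitz--Killing form, which is polynomial in the solder form and so tolerates this degeneracy. Section \ref{S4} shows that the form integrates {\em exactly} to $\Lambda_j^K$. Section \ref{S5} draws the conclusions. Part \ref{P3} contains the examples and two postponed proofs.

\medskip
No angle is used before section \ref{S4}, and this answers the question of \cite{MT} on indefinite metrics. The Regge weight $w_\xi$ of a bone is read from its holonomy (definition \ref{weight}). It is $\alpha_\xi\vol_{g_0}(\xi)$ if the normal plane is Euclidean. If that plane is Lorentzian it is, up to sign, the volume times the rapidity of the holonomy, as in \cite{So}. It is $0$ for a null bone.

\begin{thm}\label{semi}
Let $g$ have any signature, and let $\varphi_\xi$ be the mean of $\varphi\circ T$ on $\xi$. Every $(\rho,\theta)$-approximation, whatever the causal character of its faces, satisfies
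\[
\Big|\sum_{\xi\not\subset\partial K}w_\xi\,\varphi_\xi-\frac12\int_M\varphi\,\scal_g\,d\vol_g\Big|\ \lesssim\ \rho^2\,\theta^{-2\min(n-2,\,3)}\,\|\varphi\|_K .
\]
\end{thm}

We do not treat boundary terms. In indefinite signature, the estimate of section \ref{S5} holds for every $j$, but we express it through polyhedral data only for $j=1$.

\part{Approximating a metric and its connection}\label{P1}

\section{Thin barycentric simplices}\label{S1}

\begin{convent}\label{tol}
Fix $\eps$ with $\rho^4\leq\eps\leq c_0^2r^2$. In parts \ref{P1} and \ref{P2} the squared edge lengths of $g_0$ may differ by at most $\eps$ from those of definition \ref{approx}. If they do not differ, we say that $g_0$ is {\em geodesic} and we take $\eps=\rho^4$. Note that $\rho^3\leq c_0^2r$.

An edge $e$ of a simplex is viewed as a constant vector field, and $Y_e:=dT(e)$. The Levi-Civita connection of $g$ and its pull-backs are written $\D$. In estimates, derivatives are $\D$-derivatives along edges, and differential forms are evaluated on edges.
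\end{convent}

\subsection{Taylor estimates}

\begin{lem}\label{taylor}
Let $\tau$ have vertices $p_0,\dots,p_d$, and set $v_i=\exp_{p_0}^{-1}p_i$. For edges $e,e'$ of $\tau$, set $\Psi_{ee'}:=g_0(e,e')-g(Y_e,Y_{e'})$.

$(i)$ In normal coordinates at $p_0$, one has $Y_e=v_l-v_i+O(\rho^3)$ for $e=[p_i,p_l]$. The first and second derivatives of $Y_e$ are $O(\rho^3)$.

$(ii)$ $\Psi_{ee'}$ and its first and second derivatives are $O(\eps)$.

$(iii)$ If $g_0$ is geodesic, then $\Psi_{ee'}=O(a_1^2a_2^2)$, where $a_1\geq a_2\geq\cdots$ are the singular values of the matrix $v=(v_1,\dots,v_d)$, completed by zeros.
\end{lem}

\begin{proof}
In normal coordinates the Christoffel symbols vanish at the origin. Hence $g_q=g_{p_0}+O(|q|^2)$ and $\exp_q^{-1}p=p-q+O(|p|^3+|q|^3)$. By the implicit function theorem $T(x)$ is a smooth function of $(p_0,v,x)$, and
\[
T(x)=\sum x_iv_i+O(|v|^3).
\]
This is a Taylor expansion in $v$, so it may be differentiated in $x$, which gives $(i)$. In the geodesic case, $\Psi_{ee'}$ is in the same way a smooth function of $(p_0,v,x)$ which is $O(|v|^4)$. Changing the squared lengths adds a constant $O(\eps)$, whence $(ii)$. For $(iii)$, see appendix \ref{A1}.
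\end{proof}

\subsection{The ellipsoid of a face}

\begin{defn}
For $y\in\tau$, let $V_\tau\subset T_{T(y)}M$ be the span of the $Y_e$, $e\subset\tau$, and set
\[
\El_\tau:=\Big\{\sum_{e\subset\tau}b_eY_e+rz\ \Big|\ z\in T_{T(y)}M,\ \sum b_e^2+|z|^2\leq1\Big\}.
\]
The semi-axes of this ellipsoid have lengths $s_1\geq\dots\geq s_n$. A bilinear form is {\em $\tau$-small} if it is $O(\eps)$ on $\El_\tau\times\El_\tau$. An endomorphism is {\em $\tau$-bounded} if it sends $\El_\tau$ into a fixed multiple of $\El_\tau$.
\end{defn}

\begin{lem}\label{ell}
Let $y\in\tau\subset\sigma$ with $\dim\sigma=n$.

$(i)$ One has $\El_\tau\subset\El_\mu$ if $\tau\subset\mu$. Moreover $r\leq s_n\leq s_1\lesssim\rho$ and $s_1\cdots s_n\lesssim\vol(T(\sigma))$.

$(ii)$ In the basis of the $Y_e$ issuing from a vertex of $\sigma$, the vectors of $\El_\sigma$ have bounded coordinates.

$(iii)$ If $g_0$ is geodesic, then $\Psi_{ee'}=O(s_1^2s_2^2)$ for $e,e'\subset\tau$.
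\end{lem}

\begin{proof}
Since $\rho^3\leq c_0^2r$, lemma \ref{taylor} $(i)$ shows that $dT$ differs on $\sigma$ from the linear map $x\mapsto\sum x_iv_i$ by a small relative error. So the linear simplex $dT_y(\sigma)$ contains a ball of radius $r/2$, and its volume is comparable to that of $T(\sigma)$. This gives $(ii)$ and $\vol(\El_\sigma)\asymp\vol(T(\sigma))$, hence $(i)$. The $s_i^2-r^2$ are the squared singular values of $(Y_e)_{e\subset\tau}$. Thus $a_i\lesssim s_i+\rho^3\lesssim s_i$, and $(iii)$ follows from lemma \ref{taylor} $(iii)$.
\end{proof}

For each simplex $\tau$, of dimension $d$, choose an $n$-simplex $\sigma\supset\tau$. Let $e_1,\dots,e_n$ be the edges of $\sigma$ issuing from a vertex of $\tau$, the first $d$ being in $\tau$. Write $Y_i=Y_{e_i}$, and let $Y^i$ be the dual basis. On the pull-back of $TM$ to $\tau$, define
\[
H_\tau:=\sum_{i,l\leq n}g_0(e_i,e_l)\,Y^i\otimes Y^l,\quad
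Q_\tau:=\sum_{i\leq d}Y_i\otimes Y^i,\quad
B_\tau:=-\sum_{i\leq n}\D Y_i\otimes Y^i .
\]
So $H_\tau$ extends $g_0$, $Q_\tau$ is a projection onto $V_\tau$, and the connection $\D^\tau:=\D+B_\tau$ makes all the $Y_i$ parallel.

\begin{lem}\label{local}
The form $H_\tau-g$ and its first two derivatives are $\tau$-small. The projection $Q_\tau$ and its derivative are $\tau$-bounded. The form $B_\tau$ and its derivative send $\El_\tau$ into a ball of radius $O(\rho^3)$.
\end{lem}

\begin{proof}
The $Y^i$ are bounded on $\El_\sigma\supset\El_\tau$. The first two derivatives of the $Y_i$ have length $O(\rho^3)=O(r)$, so they lie in a fixed multiple of $\El_\tau$. Differentiating $Y^i(Y_l)=\delta^i_l$, we see that the first two derivatives of the $Y^i$ are bounded on $\El_\sigma$. The claims are now read on the formulas above and on $H_\tau-g=\sum\Psi_{e_ie_l}Y^i\otimes Y^l$.
\end{proof}

\section{From the polyhedron to a connection without singularities}\label{S2}

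Objects on $K$ are called smooth if they are smooth on each closed simplex and agree on common faces. Stokes' formula holds for such forms.

\subsection{Collapsing}
Set $c=1/(6(n+1))$, so that each point of $K$ has a barycentric coordinate $\geq6c$. Choose a smooth $\psi:\R\to[0,1]$, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. Choose a smooth unbounded $\chi$, equal to $0$ on $]-\infty,5c]$, with $\chi'>0$ on $]5c,\infty[$. Define $\Phi:K\to K$ and functions $\lambda_\tau$ by
\[
\Phi(x)_p:=\frac{\chi(x_p)}{\sum_q\chi(x_q)},\qquad
\lambda_\tau:=\prod_{p\in\tau}\psi(x_p/c)\prod_{p\notin\tau}\big(1-\psi(x_p/c)\big).
\]
Define $\lambda'_\tau$ in the same way, with $\psi(x_p/c-2)$ in place of $\psi(x_p/c)$. Expanding $\prod_p(\psi+1-\psi)$ shows that $(\lambda_\tau)$ and $(\lambda'_\tau)$ are partitions of unity.

The map $\Phi$ preserves every simplex, and sends a neighbourhood of the support of $\lambda_\tau$ into $\tau$. The support of $\lambda'_\tau$ lies in the open set
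\[
U_\tau:=\{x_p>2c\text{ for }p\in\tau,\ \ x_p<5c\text{ for }p\notin\tau\}.
\]
The map $\Phi$ sends $U_\tau$ into $\tau$, and on $U_\tau$ one has $\lambda_\mu=0$ unless $\mu\supset\tau$.

\begin{defn}
The {\em handle} $R_\tau$ is the inverse image by $\Phi$ of the relative interior $\tau^\circ$, that is, the set where $x_p>5c$ exactly for $p\in\tau$. The {\em dual cell} is $\tau^*:=\bigcup_{\mu\supset\tau}[0,5c]^{\mu\setminus\tau}$, the exponent being the set of vertices of $\mu$ not in $\tau$.
\end{defn}

The handles partition $K$. The map $x\mapsto(\Phi(x),(x_p)_{p\notin\tau})$ identifies $R_\tau$ with $\tau^\circ\times\tau^*$. Indeed, for $p\in\tau$ one recovers $x_p=\chi^{-1}(s\,\Phi(x)_p)$, where $s>0$ is uniquely determined by $\sum x_p=1$.

\subsection{The metric and the connection}
Set $F:=T\circ\Phi$ and $E:=F^*TM$. The {\em solder form} is the $E$-valued $1$-form $\Theta:=dF$. Objects defined along $\tau$ are pulled back by $\Phi$ without change of notation. On $R_\tau$, the values of $\Theta$ on edges are bounded combinations of the $Y_e$, $e\subset\tau$.

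\begin{defn}
A metric $H$ and a connection $\nabla$ on $E$ form an {\em admissible pair} if $\nabla H=0$ and if the exterior covariant derivative $\nabla\Theta$ vanishes. For instance, $(g,\D)$ is admissible.
\end{defn}

Set $H:=\sum_\mu\lambda_\mu H_\mu$. On $U_\tau$, only simplices $\mu\supset\tau$ occur in this sum. So $H-g$ is $\tau$-small there, hence $O(\eps/r^2)$ in norm, and $H$ is nondegenerate. Moreover $H(Y_e,Y_{e'})=g_0(e,e')$ for $e,e'\subset\tau$, so that $\Delta:=\D^\tau H$ vanishes on $V_\tau\times V_\tau$. On $U_\tau$, define $\nabla^\tau:=\D^\tau+A_\tau$ by
\begin{equation}\label{koszul}
2H(A_\tau Y,Z):=\Delta(Y,Z)-\Delta(Q_\tau Y,Z)+\Delta(Y,Q_\tau Z).
\end{equation}
Finally, set
\[
\nabla:=\sum_\tau\lambda'_\tau\nabla^\tau=\D+\Gamma,\qquad\Gamma^\flat:=H(\Gamma\,\cdot,\cdot).
\]

\begin{prop}\label{pair}
$(i)$ The pair $(H,\nabla)$ is admissible.

$(ii)$ On the set $\{x_p\geq4c\text{ for all }p\in\tau\}$, which contains $R_\tau$, the fields $Y_e$ with $e\subset\tau$ are parallel, and $H(Y_e,Y_{e'})=g_0(e,e')$.

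$(iii)$ On $R_\tau$, the forms $H-g$, $\Gamma^\flat$ and their first derivatives are $\tau$-small.
\end{prop}

\begin{proof}
The symmetric part of the right side of \eqref{koszul} is $\Delta$, so $\nabla^\tau H=0$. The right side vanishes for $Y\in V_\tau$, so the $Y_e$ with $e\subset\tau$ are $\nabla^\tau$-parallel. On $U_\tau$ one has $\Theta=\sum_{i\leq d}d(y^i\circ\Phi)\,Y_i$, the $y^i$ being affine coordinates on $\tau$. Hence $\nabla^\tau\Theta=0$. Both equations survive convex combination, which proves $(i)$. On the set in $(ii)$, the functions $\lambda_\mu$ and $\lambda'_\mu$ vanish unless $\mu\supset\tau$, and this proves $(ii)$.

The derivatives of $\Phi$, $\lambda_\mu$ and $\lambda'_\mu$ along edges are bounded in terms of $n$. By lemma \ref{local}, on $U_\mu$ the form $H-g$ and its first two derivatives are $\mu$-small. The form $H(B_\mu\cdot,\cdot)$ and its derivative are $\mu$-small too: the contribution of $g$ is $O(\rho^3\cdot\rho)$, and $B_\mu$ and its derivative are $\mu$-bounded. The same then holds for
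\[
\Delta=\D H-H(B_\mu\cdot,\cdot)-H(\cdot,B_\mu\cdot),
\]
and, by \eqref{koszul}, for $H(A_\mu\cdot,\cdot)$. Near a point of $R_\tau$ in a given $n$-simplex, only faces $\mu\supset\tau$ of that simplex contribute to $H$ and $\nabla$. As $\mu$-small implies $\tau$-small, $(iii)$ follows.
\end{proof}

\subsection{Joining the two pairs}
View bilinear forms as maps from $E$ to $E^*$. For $t\in[0,1]$, set
\begin{equation}\label{path}
H_t:=g+t(H-g),\qquad\Gamma_t:=t\,H_t^{-1}\Gamma^\flat,\qquad\nabla_t:=\D+\Gamma_t .
\end{equation}

\begin{lem}\label{curv}
The pair $(H_t,\nabla_t)$ is admissible. On $R_\tau$, the form $\Gamma_t$ sends $\El_\tau$ into a ball of radius $O(\eps/r)$, and the curvature $\Omega_t$ is such that $H_t\Omega_t$ is $\tau$-small.
\end{lem}

\begin{proof}
Admissibility of $(H,\nabla)$ reads $\D H=\Gamma^\flat+{}^t\Gamma^\flat$ and $\Gamma^\flat\wedge\Theta=0$. Multiplying by $t$ gives that of $(H_t,\nabla_t)$. A covector which is $O(\eps)$ on $\El_\tau$ has norm $O(\eps/r)$, whence the bound on $\Gamma_t$. Since $\eps/r\lesssim r$, the form $\Gamma_t$ is $\tau$-bounded. If $R$ is the curvature of $\D$ on $E$, one has
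\[
H_t\Omega_t=H_tR+t\,\D\Gamma^\flat+t\,(\Gamma^\flat-\D H)\wedge\Gamma_t .
\]
Since $\Theta=O(\rho)$, the form $R$ sends $\El_\tau$ into a ball of radius $O(\rho^3)$. So each term is $\tau$-small.
\end{proof}

\part{Approximating the Lipschitz--Killing curvatures}\label{P2}

\section{The Lipschitz--Killing form and its variation}\label{S3}

Let $(H,\nabla)$ be any admissible pair, with curvature $\Omega$. We work in the algebra of forms with values in $\bigwedge E$, in which vectors of $E$ are odd: they anticommute with each other and with $1$-forms. In a local frame $\mathsf e_a$, a bivector $A=\frac12A^{ab}\mathsf e_a\mathsf e_b$ is identified with the skew endomorphism $A^a{}_b=A^{ac}H_{cb}$. Then $\Theta$ and $\Omega$ are even, hence central, and $\nabla$ is an odd derivation.

Let $[\,\cdot\,]$ be the coefficient of the product of the vectors of an oriented orthonormal frame, so that $d[\,\cdot\,]=[\nabla\,\cdot\,]$. Set
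\begin{equation}\label{defL}
L(H,\nabla):=\kappa\,[\Omega^j\Theta^m],\qquad\kappa:=\frac{(-1)^{m(m-1)/2}}{(2\pi)^j\,j!\,m!}.
\end{equation}
The form $L(g,\D)$ is the pull-back by $F$ of the form defining $\Lambda^g_j$. We take this as the definition of $\Lambda_j^g$ in indefinite signature; for $j=1$ the density is still $\scal_g/4\pi$.

Let $\iota$ be the even derivation which vanishes on scalar forms and satisfies $\iota Y=H(\Theta,Y)$ for $Y\in E$. One has $\iota A=-A\wedge\Theta$ for a bivector-valued form $A$. Symmetry of $H$, admissibility and the Bianchi identity give
\begin{equation}\label{ids}
\iota\Theta=0,\qquad\iota\nabla=\nabla\iota,\qquad\iota\Omega=-\nabla\nabla\Theta=0,\qquad\nabla\Theta=\nabla\Omega=0 .
\end{equation}
We write $\varphi$ for $\varphi\circ F$ when integrating on $K$.

\begin{prop}\label{var}
Let $(H_t,\nabla_t)$ be a smooth family of admissible pairs. Define a section $X$ of $E$ and an $E$-valued $1$-form $b$ by $H_t(X,\cdot)=(d\varphi)_{F(x)}$ and $H_t(b,\cdot)=\frac12\dot H_t(\Theta,\cdot)$. Then
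\begin{equation}\label{varf}
\frac d{dt}\int_K\varphi\,L(H_t,\nabla_t)=\kappa\int_K\Big[\,b\,\big(m\,\varphi\,\Omega_t^j\Theta^{m-1}+j\,(\nabla_tX)\,\Omega_t^{j-1}\Theta^m\big)\Big].
\end{equation}
At each point, the integrand is unchanged if $\dot H_t$ is replaced, in the definition of $b$, by a symmetric form having the same restriction to the image of $\Theta$.
\end{prop}

\begin{proof}
Fix $t_0$ and drop the index. For $t$ near $t_0$, transport everything by the isometries $(H_{t_0}^{-1}H_t)^{1/2}:(E,H_t)\to(E,H_{t_0})$. The metric is now fixed. The solder form has derivative $b$ at $t_0$, and the connection has as derivative a bivector-valued $1$-form $a$. Thus $\dot\Omega=\nabla a$, and differentiating $\nabla\Theta=0$ gives $\iota a=\nabla b$. With $Z:=\Omega^{j-1}\Theta^m$, we get
\[
\frac d{dt}[\Omega^j\Theta^m]=m\,[b\,\Omega^j\Theta^{m-1}]+j\,d[aZ].
\]
The product $XaZ$ has degree $n+1$ in $E$, so it is zero. Apply $\iota$ to it. Since $\iota X=d(\varphi\circ F)$ and $\iota Z=0$, we find $d\varphi\ aZ=-X(\nabla b)Z$. Both $\varphi$ and $X$ vanish on $\partial K$, so two uses of Stokes' formula give
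\[
\int\varphi\,d[aZ]=-\int[d\varphi\ aZ]=\int[X(\nabla b)Z]=\int[(\nabla X)\,bZ].
\]
This proves \eqref{varf}.

Let $Z'$ be the factor of $b$ in \eqref{varf}. It has degree $n-1$ in $E$. As $\iota\nabla X=\nabla\iota X=0$, one has $\iota Z'=0$ by \eqref{ids}. Let $\Delta$ be a symmetric form vanishing on $V\times V$, where $V$ is the image of $\Theta$, and let $Q$ be a projection onto $V$. The skew form $\Delta(Q\cdot,\cdot)-\Delta(\cdot,Q\cdot)$ agrees with $\Delta$ on $V\times E$. So adding $\Delta$ to $\dot H$ adds to $b$ a term $\iota A$, with $A$ a bivector. But $AZ'=0$ for reasons of degree, hence $(\iota A)Z'=\iota(AZ')=0$.
\end{proof}

\section{The form of the polyhedron}\label{S4}

In this section $(H,\nabla)$ is the pair of proposition \ref{pair}.

\subsection{Concentration on the handles}
On $R_\tau$, the form $\Theta$ has values in $V_\tau$. The curvature kills $V_\tau$ by proposition \ref{pair} $(ii)$, so it has values in $\bigwedge^2V_\tau^\perp$. Hence $\Theta^m=0$ if $\dim\tau<m$, and $\Omega^j=0$ if $\dim\tau>m$. So {\em $L(H,\nabla)$ vanishes outside the handles of the $m$-simplices.}

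Let $\xi\not\subset\partial K$ be an oriented $m$-simplex. Let $\nu_\xi$ be the constant $m$-form of integral $1$ on $\xi$, and set $\vec\xi:=Y_1\cdots Y_m/m!$, for a positive system of edges issuing from a vertex. On $R_\xi=\xi^\circ\times\xi^*$ one has $(-1)^{m(m-1)/2}\Theta^m/m!=\Phi^*\nu_\xi\ \vec\xi$. This factor exhausts the directions of $\xi$. Orienting $\xi^*$ so that $\xi^\circ\times\xi^*$ has the orientation of $K$, we obtain
\begin{equation}\label{handle}
\int_{R_\xi}\varphi\,L(H,\nabla)=\int_{y\in\xi}\varphi(T(y))\ \Big(\frac1{(2\pi)^jj!}\int_{\{y\}\times\xi^*}[\,\vec\xi\ \Omega^j]\Big)\,\nu_\xi .
\end{equation}
If $V_\xi^\perp$ is positive definite, the quantity in parentheses is $\vol_{g_0}(\xi)$ times the integral of the Euler form of $V_\xi^\perp$.

\begin{lem}\label{euler}
If $V_\xi^\perp$ is definite, the integral of its Euler form over $\{y\}\times\xi^*$ equals $P(\xi)$, the angles being measured orthogonally to $\xi$.
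\end{lem}

The proof is in appendix \ref{A2}. With \eqref{handle}, it gives the following identity.

\begin{prop}\label{exact}
If $g$ is Riemannian, then $\int_K\varphi\,L(H,\nabla)=\Lambda_j^K(\varphi)$.
\end{prop}

We shall need in part \ref{P3} the generalised Regge formula of \cite{CMS}. It is a consequence of what precedes.

\begin{cor}\label{schl}
Let $g$ be Riemannian, $K$ closed and $m\geq1$. If the edge lengths vary smoothly within the range of convention \ref{tol}, then
\[
\frac d{dt}\Lambda^K_j(1)=\sum_{\dim\xi=m}P(\xi)\,\frac d{dt}\vol_{g_0}(\xi).
\]
\end{cor}

\begin{proof}
The pair $(H,\nabla)$ depends smoothly on the lengths. Apply proposition \ref{var} with $\varphi=1$. On $R_\tau$, compose $\dot H$ with the $H$-orthogonal projection onto $V_\tau$, so that $b$ has values in $V_\tau$. As above, only $\dim\tau=m$ contributes. In that case $m\,b\,\Theta^{m-1}=(\frac d{dt}\log\vol_{g_0}\tau)\,\Theta^m$.
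\end{proof}

\subsection{Holonomy in any signature}
Let $j=1$. If two $n$-simplices share an $(n-1)$-face, their {\em gluing isometry} is the orientation-preserving linear $g_0$-isometry between their tangent spaces which is the identity on that face. There is at most one, even for a null face, because an isometry fixing a hyperplane pointwise is the identity or a reflection. Composing the gluing isometries along the oriented loop $\partial\xi^*$ gives the {\em holonomy} of the bone $\xi$.

\begin{defn}\label{weight}
Write the holonomy as $\exp(-\mathcal B_\xi)$, with $\mathcal B_\xi$ in the line $\bigwedge^2\xi^\perp$ of the skew endomorphisms killing $\xi$. If $\xi^\perp$ is not definite, this line consists of boosts or of nilpotent maps, and $\mathcal B_\xi$ is unique. If $\xi^\perp$ is definite, we choose $-\mathcal B_\xi$ to be the infinitesimal rotation of angle $\alpha_\xi$ in the direction of the loop. The {\em Regge weight} is $w_\xi:=[\,\vec\xi\ \mathcal B_\xi]$.
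\end{defn}

\begin{prop}\label{exact2}
The gluing isometries and $\mathcal B_\xi$ exist, and for $j=1$ one has
\[
2\pi\int_K\varphi\,L(H,\nabla)=\sum_{\xi\not\subset\partial K}w_\xi\,\varphi_\xi .
\]
\end{prop}

\begin{proof}
The disk $\{y\}\times\xi^*$ is a union of squares $[0,5c]^2$, one for each $n$-simplex $\sigma\supset\xi$. At the corner $(5c,5c)$, proposition \ref{pair} $(ii)$ identifies $(E,H)$ with the tangent space of $(\sigma,g_0)$. Along the boundary arc between two consecutive corners, one has $x_p=5c$ for the vertex $p$ spanning, with $\xi$, the common $(n-1)$-face. So the edges of that face are parallel along the arc, and parallel translation along it is the gluing isometry. (The same arc exists in the dual cell of any interior $(n-1)$-face.)

The edges of $\xi$ are parallel on the whole disk. Hence $\nabla$ reduces there to the abelian group $\exp(\bigwedge^2V_\xi^\perp)$, and by Stokes' formula the holonomy is $\exp(-\int_{\xi^*}\Omega)$. Thus $\mathcal B_\xi=\int_{\xi^*}\Omega$, by uniqueness if $\xi^\perp$ is not definite, and by lemma \ref{euler} if it is. We conclude by \eqref{handle}.
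\end{proof}

\section{Proofs of the convergence theorems}\label{S5}

\begin{prop}\label{est}
In any signature, the pair of proposition \ref{pair} satisfies
\[
\Big|\int_K\varphi\,L(H,\nabla)-\Lambda_j^g(\varphi)\Big|\ \lesssim\ \eps^{j+1}r^{-4j-2}\,\|\varphi\|_K .
\]
If $g_0$ is geodesic, the left side is $\lesssim\rho^2\theta^{-2k}\|\varphi\|_K$. Moreover, for each $n$-simplex $\sigma$,
\begin{equation}\label{mass}
\int_\sigma|L(H,\nabla)|\ \lesssim\ \eps^jr^{-4j}\vol(T(\sigma)).
\end{equation}
\end{prop}

\begin{proof}
The map $\Phi$ is an orientation-preserving diffeomorphism from $R_\sigma$ onto $\sigma^\circ$ for each $n$-simplex $\sigma$, and has rank $<n$ elsewhere. So $\int\varphi\,L(g,\D)=\Lambda_j^g(\varphi)$. It remains to bound the integrand of \eqref{varf} along the path \eqref{path}, evaluated on $n$ edges of $\sigma$, at a point of $R_\tau\cap\sigma$.

Let $u_1,\dots,u_n$ be the semi-axes of $\El_\tau$, and $S:=s_1\cdots s_n$. Lower all indices with $H_t$, and call {\em components} of a form its values on the $u_a$. Up to sign, $[\,\cdot\,]$ is the top component divided by the $H_t$-volume of $(u_1,\dots,u_n)$, and this volume is $\asymp S$. Let $\eps_\tau$ be the maximum of the $|\Psi_{ee'}|$ for $e,e'\subset\tau$ at the point considered, and let $\|\varphi\|:=\|\varphi\|_{C^2(T(\sigma))}$. The factors are bounded as follows.

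\smallskip
$\bullet$ The components of $\Omega_t$ are $O(\eps)$, by lemma \ref{curv}.

$\bullet$ By proposition \ref{var}, we may replace $\dot H_t=H-g$ by $(H-g)(Q_\tau\cdot,Q_\tau\cdot)$. The $Q_\tau u_a$ and the values of $\Theta$ are bounded combinations of the $Y_e$, $e\subset\tau$. So the components of $b$ are $O(\eps_\tau)$.

$\bullet$ One has $H_t(\nabla_tX,u_a)=\operatorname{Hess}_g\varphi(\Theta,u_a)-d\varphi(\Gamma_tu_a)$. This is $O((\rho^2+\eps/r)\|\varphi\|)$, hence $O(\sqrt\eps\,\|\varphi\|)$.

$\bullet$ The values of $\Theta$ are bounded combinations of the $u_a$. So the components of $\Theta^l$ are bounded combinations of $l\times l$ minors of the matrix $H_t(u_a,u_{a'})=O(s_as_{a'})$. They are $O((s_1\cdots s_l)^2)$.

\smallskip
Now use $\vol(T(\sigma))\gtrsim S$ and $s_m^2\lesssim\sqrt\eps$. The integrand, divided by $\|\varphi\|\vol(T(\sigma))$, is bounded by a constant times
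\begin{equation}\label{key}
\frac{\eps_\tau\,\eps^j}{(s_m\cdots s_n)^2}\quad\text{if }m\geq1,\qquad\qquad
\frac{\eps_\tau\,\eps^{j-1/2}}{(s_1\cdots s_n)^2}\quad\text{if }m=0 .
\end{equation}
The denominators have respectively $2j+1$ and $2j$ factors $s_a^2\geq r^2$. As $\eps_\tau\lesssim\eps$ and $r^2\leq\sqrt\eps$, both quantities are $O(\eps^{j+1}r^{-4j-2})$. This is the first claim.

Let $g_0$ be geodesic, so that $\eps=\rho^4$. The bound just obtained is $\rho^2\theta^{-4j-2}$, which is the second claim if $m\geq3$. If $m\leq2$, then $k=n-2$ and we use $\eps_\tau\lesssim s_1^2s_2^2$ (lemma \ref{ell}). In each of the cases $m=2,1,0$, \eqref{key} is then
\[
\lesssim\ \frac{\rho^{4j+2m-2}}{(s_3\cdots s_n)^2}\ \leq\ \frac{\rho^{2n-2}}{r^{2n-4}}=\rho^2\,\theta^{-2(n-2)}.
\]
Finally, the same count gives $|L(H,\nabla)|\lesssim\eps^j(s_{m+1}\cdots s_n)^{-2}\vol(T(\sigma))$ on the edges of $\sigma$, whence \eqref{mass}.
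\end{proof}

\begin{proof}[Proof of theorems \ref{main} and \ref{semi}]
Combine proposition \ref{est} with propositions \ref{exact} and \ref{exact2}.
\end{proof}

\begin{proof}[Proof of corollary \ref{regge}]
For $(i)$, take $\varphi=1$. For $(ii)$, let the constants depend on $D$ and $\theta$. Choose $0\leq\varphi\leq1$, supported in the interior of $D$, equal to $1$ at the points of $D$ at distance $\geq\rho$ from $\partial D$, and with $\|\varphi\|_{C^2}\lesssim\rho^{-2}$. The simplices within distance $O(\rho)$ of $\partial D$ have total volume $O(\rho)$. Hence $\|\varphi\|_K\lesssim\rho^{-1}$, and theorem \ref{main} gives $\Lambda_j^K(\varphi)-\Lambda_j^g(\varphi)=O(\rho)$. Clearly $\Lambda_j^g(\varphi)-\Lambda_j^g(D)=O(\rho)$. The difference between $\Lambda_j^K(\varphi)$ and the sum over the $m$-simplices contained in $D$ involves only simplices within $O(\rho)$ of $\partial D$. It is $O(\rho)$ by \eqref{handle} and \eqref{mass}.
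\end{proof}

\begin{rem}
The first bound of proposition \ref{est} covers other choices of edge lengths. Fix $\theta$. The chords of a smooth isometric embedding in Euclidean space satisfy convention \ref{tol} with $\eps\asymp\rho^4$. This gives the rate $\rho^2$ for the intrinsic curvatures of inscribed polyhedra, whose convergence is treated in \cite{Fu}. More generally, the Regge action converges as soon as the relative error on the lengths is $o(\rho)$. A relative error $O(\rho)$ is the borderline case, in which \cite{GN} obtains no convergence for $n\geq3$.
\end{rem}

\part{Lanterns, and two technical proofs}\label{P3}

\section{The estimates are optimal}\label{S6}

\begin{rem}\label{easy}
For fixed $\theta$, two lower bounds are elementary.

Suppose that $T(K)$ contains a fixed ball on which the density of $\Lambda_j^g$ is bounded away from $0$. In each $n$-simplex contained in that ball, place a bump function of width $\asymp r$ and height $\asymp r^2$. Their sum $\varphi$ is bounded in $C^2$ and vanishes on the $m$-skeleton, while $|\Lambda^g_j(\varphi)|\gtrsim\rho^2$. So the rate $\rho^2$ is attained by {\em every} such approximation. This also settles the case $n=2$, left out of theorem \ref{sharp}.

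Next, let $D$ be the product of a hemisphere of $S^2$ by a flat torus. Use a product triangulation in which $\asymp1/\rho$ vertices of $S^2$ lie on the equator. Each has a defect angle $\asymp\rho^2$. An arbitrarily small displacement puts them all inside, or all outside, the hemisphere, and the two resulting sums differ by $\asymp\rho$. So corollary \ref{regge} $(ii)$ cannot be improved.
\end{rem}

The rest of the section proves theorem \ref{sharp}. We use the following classical properties (see \cite[\S3]{CMS} and \cite{Sch}).

\begin{fact}\label{add}
The formula for $P(\xi)$ makes sense on every Euclidean complex. The measure $\sum_{\dim\xi=m}P(\xi)\vol_\xi$ is the additive extension of the $m$-th curvature measure of convex polytopes, whose density on an $m$-face is the exterior angle. It does not depend on the triangulation. On the boundary of a convex polytope $\mathcal X$ of dimension $d>m$, it is $1-(-1)^{d-m}$ times the curvature measure of $\mathcal X$.
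\end{fact}

\subsection{The construction}
On $M=\R^n/\Z^n$, with coordinates $(s,t,z)\in\R\times\R\times\R^{n-2}$, take
\[
g=ds^2+f(s)^2dt^2+|dz|^2,\qquad f(s)=2n+\cos2\pi s .
\]
So $M$ is the product of a surface $\Sigma$ by a flat torus. The Gauss curvature $\mathcal K$ of $\Sigma$ is negative on $\mathcal R:=[\frac13,\frac23]^2$. One has $\Lambda_j^g=0$ for $j\geq2$, and $\Lambda^g_1(1)=0$.

Let $1/w$ and $1/u$ be large even integers, with $w^2\lesssim u\leq w$. Triangulate $\Sigma$ with vertices $(iw,lw)$, where $i+l$ is even, as follows. For $i+l$ odd, the rhombus with vertices
\[
q_\pm=((i\pm1)w,\,lw),\qquad p_\pm=(iw,\,(l\pm1)w)
\]
is cut along $[q_-,q_+]$. Order the vertices so that those with an even first index come first. Triangulate the flat factor by the barycentric subdivision of a tiling by cubes of side $2u$, and order its vertices so that the centres of the cubes come first. Let $K'$ be the product triangulation, whose simplices are chains for the product order.

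Take a rhombus contained in $\mathcal R$ with $i$ even, and a cube $C$ with centre $z_0$. Still write $p_\pm$ for $(p_\pm,z_0)$, and set
\[
\Pi:=[q_-,q_+]\times C,\qquad I:=[p_-,p_+].
\]
By the choice of the orders, the bipyramid $\Pi*\partial I$ is a subcomplex of $K'$ (the star denotes the join). It is convex, and $I$ crosses $\Pi$ at its centre. We {\em flip} it, that is, we retriangulate it as $\partial\Pi*I$, which leaves its boundary untouched. These bipyramids have disjoint interiors and total volume $\asymp1$. Let $K$ be the result of all the flips.

Dilate $s,t$ by $1/w$ and $z$ by $1/u$. The simplices of $K$ and $K'$ then take finitely many shapes. Normal coordinates and the barycentric map are affine in $z$. So, after the dilation, they are $O(w)$-close in $C^1$ to affine maps on each simplex, and $T-\mathrm{Id}$ has Lipschitz constant $O(w)$. Thus $T$ is a homeomorphism, and the simplices have diameter $\asymp w$ and inradius $\asymp u$. Given $\rho,\theta$ as in theorem \ref{sharp}, we may therefore choose $w\asymp\rho$ and $u\asymp\theta\rho$ so that $K$ is a $(\rho,\theta)$-approximation.

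Squared distances add in a product. Hence the polyhedron of $K'$ is the metric product of a polyhedral $2$-torus by a flat torus. So $\Lambda_j^{K'}=0$ for $j\geq2$, and $\Lambda_1^{K'}(1)=0$. The whole error comes from the flips.

\subsection{A flip is a fold}

\begin{lem}\label{fold}
The vertices of $\Pi$ and $I$, with their geodesic distances, embed isometrically in $\R^{n-1}\times\R^2$, in such a way that
\[
\Pi=\prod_{i=1}^{n-1}[-\ell_i^-,\ell_i^+]\times\{0\},\qquad p_\pm=(0,\ \pm h\cos\alpha,\ h\sin\alpha).
\]
Here $\ell_1^\pm=w+O(w^2)$, $\ell_i^\pm=u$ for $i\geq2$, $h=fw+O(w^2)$ with $f$ taken at the centre of the rhombus, and $\alpha=\alpha_0\asymp w$.
\end{lem}

\begin{proof}
It suffices to treat the four points $q_\pm,p_\pm$ of $\Sigma$. Take normal coordinates at the centre of the rhombus. The lines $t=\mathrm{const}$ are geodesics and axes of symmetry. So $q_\pm=(\pm w,0)$ and $p_\pm=(x,\pm y)$, with $x=O(w^2)$ and $y=fw+O(w^2)$. Recall the expansion
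\[
d^2(\exp v,\exp v')=|v-v'|^2-\tfrac13\mathcal K\,|v\wedge v'|^2+O(w^5).
\]
It gives $d^2(p_+,p_-)=4y^2+O(w^5)$. It also shows that the Euclidean triangle with the side lengths of $q_-q_+p_\pm$ has the foot of its height at $x+O(w^4)$, the height $h$ satisfying $h^2=y^2-\frac13\mathcal Kw^2y^2+O(w^5)$. Thus $h^2-\frac14d^2(p_+,p_-)\asymp w^4$, this quantity being positive. Define $\alpha_0$ by equating it to $h^2\sin^2\alpha_0$.
\end{proof}

Let $\alpha$ vary in $]0,\alpha_0]$, and set $\delta:=h\sin\alpha$ and $\delta_0:=h\sin\alpha_0\asymp w^2$. Among the edge lengths of $K$, only that of $I$ depends on $\alpha$, and its square varies by $O(w^4)$. The join $\mathcal X:=\Pi*I$ is a convex polytope of dimension $n+1$, and
\[
\partial\mathcal X=(\partial\Pi*I)\cup(\Pi*\partial I).
\]
The facets of $\mathcal X$ containing $I$ have outer normals $(\pm(\delta/\ell_i^\pm)\mathsf e_i,0,1)$, where $\mathsf e_i$ is the standard basis of $\R^{n-1}$. Since $\delta\lesssim\ell_i^\pm$, the exterior angle at a face containing $I$ is comparable to the volume of the convex hull of the corresponding normals. We write $\ell_i$ for the relevant one of $\ell_i^\pm$. The bipyramid has volume $\asymp h\prod\ell_i$.

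\subsection{Proof of theorem \ref{sharp} when $m\geq1$}
Let $\alpha$ go from $0$ to $\alpha_0$, in all the bipyramids at once. At $\alpha=0$ the polyhedron is isometric to that of $K'$, so $\Lambda_j(1)$ starts from $0$. We apply corollary \ref{schl}. Only the $m$-simplices containing an edge $I$ change volume, and their stars lie in the corresponding $\partial\mathcal X$. Since $\dim\mathcal X-m$ is odd, fact \ref{add} shows that each flip contributes to $\Lambda_j^K(1)$ the amount
\[
\mathcal A=2\int_0^{\alpha_0}\sum_G\gamma(G*I,\mathcal X)\,\frac{d}{d\alpha}\vol(G*I)\ d\alpha .
\]
Here $G$ runs over the $(m-2)$-faces of $\Pi$, and $G=\emptyset$ if $m=1$.

If $m=1$, then $n-1=2j$ and $\gamma(I,\mathcal X)\asymp\delta^{2j}/\prod\ell_i$, while the length of $I$ has derivative $-2\delta$. As $d\alpha\asymp d\delta/h$, every $\mathcal A$ is negative and
\[
\frac{|\mathcal A|}{h\prod\ell_i}\asymp\frac{\delta_0^{2j+2}}{h^2\prod\ell_i^2}\asymp w^2\Big(\frac wu\Big)^{2(n-2)}.
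\]

If $m\geq2$, the face $G$ is obtained by fixing the coordinates of a set $J$ of $2j+1$ indices. Set $\ell_J^2:=\sum_{i\in J}\ell_i^2$. The normals span a $2j$-simplex, whose volume gives
\[
\gamma(G*I,\mathcal X)\asymp\delta^{2j}\,\ell_J\Big/\prod_{i\in J}\ell_i .
\]
Projecting orthogonally to $G$, one finds that $\vol(G*I)$ is a dimensional constant times $\vol(G)\,h\cos\alpha\,(\ell_J^2+\delta^2)^{1/2}$. The derivative of this expression is
\[
\vol(G)\ \delta\ \frac{h^2\cos2\alpha-\ell_J^2}{(\ell_J^2+\delta^2)^{1/2}}\ \asymp\ \vol(G)\,\frac{\delta\,h^2}{\ell_J}.
\]
It is positive, because $\ell_J^2\leq nw^2$ and $h\geq(2n-2)w$. So all terms are positive, and
\[
\frac{\mathcal A}{h\prod\ell_i}\asymp\delta_0^{2j+2}\sum_J\prod_{i\in J}\ell_i^{-2}\asymp w^2\Big(\frac wu\Big)^{2\min(n-2,\,2j+1)} .
\]
Indeed, the largest term is the one in which $J$ contains as many indices $i\geq2$ as possible.

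In both cases the contributions have the same sign, and the bipyramids have total volume $\asymp1$. Hence $|\Lambda_j^K(1)|\asymp\rho^2\theta^{-2k}$, while $\Lambda^g_j(1)=0$. \qed

\subsection{Proof of theorem \ref{sharp} when $m=0$}
Now $n=2j\geq4$ and $\Lambda_j^g=\Lambda_j^{K'}=0$. Choose $\varphi$ equal to $t^2$ above $\mathcal R$, and take $\alpha=\alpha_0$. One flip adds to $\Lambda_j$ the curvature measure of $\partial\Pi*I$ minus that of $\Pi*\partial I$. This difference is carried by the vertices of $\Pi$ and $I$. Its total mass is $0$, both sets being balls, and by symmetry it has the same mass $\mathfrak m$ at $p_+$ and $p_-$. Since $t$ is constant on $\Pi$, its value on $\varphi$ is $2w^2\mathfrak m$.

Near $p_+$, the second set is the $n$-dimensional pyramid $\mathcal Y:=\Pi*p_+$, and the two sets meet along $\partial\mathcal Y$. As $n$ is even, fact \ref{add} gives
\[
\mathfrak m=2\gamma(p_+,\mathcal X)-2\gamma(p_+,\mathcal Y).
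\]
So $-\mathfrak m/2$ is the solid angle of the cone of linear forms $\zeta$ with $\zeta(p_-)>\zeta(p_+)>\max_\Pi\zeta$. The section of this cone on which the last coordinate is $1$ is
\[
\{(\zeta',\zeta'')\in\R^{n-1}\times\R_-\ \mid\ \max\nolimits_\Pi\zeta'+h\cos\alpha_0\,|\zeta''|<\delta_0\}.
\]
It is bounded and has volume $\asymp\delta_0^n/(h\prod\ell_i)$. Therefore every $\mathfrak m$ is negative and
\[
\frac{2w^2|\mathfrak m|}{h\prod\ell_i}\asymp\frac{\delta_0^n}{\prod\ell_i^2}\asymp w^2\Big(\frac wu\Big)^{2(n-2)} .
\]
Summing over the flips gives $|\Lambda_j^K(\varphi)|\asymp\rho^2\theta^{-2k}$. \qed

\section{Appendices}

\subsection{Proof of lemma \ref{taylor} $(iii)$}\label{A1}
We first show that $\Psi=g_0-T^*g$, as a function of $v$, vanishes together with its differential when $v$ has rank $\leq1$. In that case $p_i=\omega(s_i)$ for a geodesic $\omega$, and $T(x)=\omega(s)$ with $s=\sum x_is_i$. So $T^*g=g(\omega',\omega')\,ds^2=g_0$.

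Move the $p_i$ with velocities $\dot p_i$, and let $\dot T(x)$ be the velocity of $T(x)$. Set $l_i:=g(\dot p_i,\omega')$ and $l(x):=g(\dot T(x),\omega')$. The covariant derivative of $\exp_{T(x)}^{-1}p_i$ in this motion is the initial derivative of the Jacobi field with end values $\dot T(x)$ and $\dot p_i$. The product of a Jacobi field with $\omega'$ is an affine function, so the product of this derivative with $\omega'$ is $l_i-l(x)$. Differentiating the equation which defines $T$ therefore gives $l(x)=\sum x_il_i$.

Since $dT=\omega'\,ds$ and $\omega'$ is parallel, the variation of $T^*g$ is the constant quadratic form $2\,dl\,ds$. On the edge $[p_i,p_{i'}]$ it takes the value $2(l_{i'}-l_i)(s_{i'}-s_i)$, which is the first variation of the squared geodesic length. So $T^*g$ and $g_0$ have the same variation.

Now let $v$ be arbitrary, and let $v^0$ be its best approximation of rank $\leq1$. Then $|v^0|\lesssim a_1$ and $|v-v^0|\lesssim a_2$. Since $\Psi$ is smooth and $O(|v|^4)$, its second derivatives in $v$ are $O(a_1^2)$ on the segment $[v^0,v]$. Taylor's formula at $v^0$ gives $\Psi=O(a_1^2a_2^2)$. \qed

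\subsection{Proof of lemma \ref{euler}}\label{A2}
Changing $g$ into $-g$ if necessary, we assume that $V_\xi^\perp$ is positive definite. Fix $y\in\xi^\circ$. For $\tau\supset\xi$, consider the cone
\[
\mathcal C_\tau:=\bigcup_{\mu\supset\tau}[0,\infty[^{\,\mu\setminus\tau}.
\]
In the formulas for $H$ and $\nabla$, freeze the base point at $y$, and set to $1$ the factors $\psi$ attached to the vertices of $\tau$. This defines a metric and a connection on the trivial bundle with fibre $T_{T(y)}M$ over $\mathcal C_\tau$. They involve neither $x_p$ nor $dx_p$ where $x_p\geq4c$. For $\tau=\xi$, they restrict on $\xi^*$ to the data of the lemma.

The subbundle $V_\tau$ is parallel. So $N_\tau:=V_\tau^\perp\simeq T_{T(y)}M/V_\tau$ is an oriented Euclidean bundle with a connection. Let $\mathcal I(\tau)$ be the integral of its Euler form over $\mathcal C_\tau$; this form is supported where all $x_p\leq4c$. By convention it is $0$ in odd rank and $1$ in rank $0$. We claim that, for each $\tau\supset\xi$,
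\begin{equation}\label{rec}
\sum_{\mu\supset\tau}\beta(\tau,\mu)\,\mathcal I(\mu)=1 .
\end{equation}

We use the Thom form $\mathcal U$ of Mathai and Quillen \cite{MQ}. It is a closed form on the total space of an oriented Euclidean bundle with connection, equal to a Gaussian times a polynomial in the covariant differential of the tautological section and in the curvature. It restricts to the Euler form on the zero section, and it is multiplicative under parallel orthogonal splittings. For a trivial flat bundle it is the Gaussian probability form. When the metric and the connection are deformed, it changes by the differential of a form with Gaussian decay.

For a vertex $p$ of the link of $\tau$, let $n_p\in T_{T(y)}M/V_\tau$ be the class of $Y_e$, where $e$ joins a vertex of $\tau$ to $p$. Define sections of $N_\tau$ by
\[
\mathfrak s_0(x):=\sum x_p\,n_p,\qquad\mathfrak s(x):=\sum\max(x_p-4c,0)\,n_p .
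\]
The map $\mathfrak s_0$ is injective and preserves orientation on each orthant of $\mathcal C_\tau$, and it has degree $1$. Indeed, at a point of $\tau^\circ$ the tangent cones of the $n$-simplices cover the tangent space with disjoint interiors, because $T$ is an embedding; and the degree does not change as that point moves to $y$.

Deform linearly the metric and the connection to constant ones, and $\mathfrak s$ to $\mathfrak s_0$. All coefficients remain bounded, $\mathfrak s-\mathfrak s_0$ is bounded, and $\mathfrak s_0$ grows linearly. So Stokes' formula applies, and
\[
\int_{\mathcal C_\tau}\mathfrak s^*\mathcal U=\deg\mathfrak s_0=1 .
\]

On the other hand, cut $\mathcal C_\tau$ into the regions
\[
[4c,\infty[^{\,\mu\setminus\tau}\ \times\ \big(\mathcal C_\mu\cap\{\text{all }x_p\leq4c\}\big),\qquad\mu\supset\tau .
\]
On such a region, $N_\tau$ is the parallel orthogonal sum of $V_\mu/V_\tau$ and of the pull-back of $N_\mu$. By proposition \ref{pair} $(ii)$, the first summand is trivial and flat, with the metric induced by $g_0$. The section $\mathfrak s$ lies in this summand, and maps the first factor of the region onto the cone spanned by the $n_p$, $p\in\mu\setminus\tau$. This cone has Gaussian measure $\beta(\tau,\mu)$. So the region contributes $\beta(\tau,\mu)\,\mathcal I(\mu)$, which proves \eqref{rec}.

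Equation \eqref{rec} determines $\mathcal I$ by descending induction on the dimension. McMullen's relation \cite{McM} states that, for $\tau\subset\mu'$,
\[
\sum_{\tau\subset\mu\subset\mu'}(-1)^{\dim\mu'-\dim\mu}\,\beta(\tau,\mu)\,\gamma(\mu,\mu')
\]
equals $1$ if $\mu'=\tau$ and $0$ otherwise. Summing over $\mu'$ shows that $P$ also satisfies \eqref{rec}. Hence $\mathcal I(\xi)=P(\xi)$. \qed

\end{document}
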